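\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\LO}{L^1(\mathbb{G})}
\newcommand{\LT}{L^2(\mathbb{G})}
\newcommand{\LI}{L^{\infty}(\mathbb{G})}
\newcommand{\BLT}{\mathcal{B}(L^2(\mathbb{G}))}
\newcommand{\Irr}{\mathrm{Irr}(\mathbb{G})}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\vphi}{\varphi}
\newcommand{\ten}{\otimes}
\newcommand{\oten}{\mathbin{\overline{\otimes}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of character density]{A short proof of weak* character
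density for compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alaghmandan and Crann that the
irreducible characters of an arbitrary compact quantum group $\G$ span a weak*
dense subspace of $Z\LI$. It rests on the observation that every element of
$\LI$ lies in the bicommutant of its own Fourier components, and it needs only
the Peter--Weyl decomposition and the faithfulness of the Haar state.
\end{abstract}

\maketitle

\section{Introduction}

The class functions on a compact quantum group $\G$ form the von Neumann algebra
$Z\LI:=\{x\in\LI\mid\Gamma(x)=\Sigma\Gamma(x)\}$, where $\Gamma$ is the
co-multiplication and $\Sigma$ is the flip. Woronowicz showed that the
polynomial class functions are spanned by the irreducible characters
\cite[Proposition 5.11]{Wo}, and asked whether they are norm dense among the
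continuous ones. Lemeux confirmed this for reduced compact Kac algebras
\cite[Theorem 1.4]{L}. For arbitrary $\G$, Alaghmandan and Crann proved that the
span of the characters is weak* dense in $Z\LI$ \cite[Theorem 3.7]{AC} (see also
\cite[\S1]{KW}). Their proof, the only earlier one that we know, has three
stages. They first determine the fixed vectors of a conjugation representation
on $\LT$, using the fundamental unitaries, the antipode and the orthogonality
relations with their $F$-matrices. They next prove that the Haar state is
tracial on $Z\LI$. Finally, they apply a trace-preserving conditional
expectation.

This note gives a proof which dispenses with all three stages. The Fourier
components of a class function are multiples of characters, by Woronowicz's
algebraic result. On the other hand, an operator commuting with the Fourier
components of any $x\in\LI$ commutes with $x$, because the Fourier series of $x$
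and of $x^*$ converge pointwise on a common dense subspace of $\LT$. These two
facts, each proved below in a few lines, give the theorem. For completeness, we
then also derive the description of the fixed vectors in $\LT$ and the results
of \cite{AC} on the center of $\LO$ for compact Kac algebras. Neither is used in
the proof of weak* density.

\section{Compact quantum groups}

Throughout, $\G$ is a \emph{compact quantum group}. Thus $\LI$ is a von Neumann
algebra, $\Gamma:\LI\to\LI\oten\LI$ is a co-associative normal unital
$*$-homomorphism, and the \emph{Haar state} $\vphi$ is a faithful normal state
which is left and right invariant. We represent $\LI$ on the GNS space $\LT$ of
$\vphi$, with cyclic vector $\Omega$. As $\vphi$ is faithful, $\Omega$ is
separating for $\LI$; equivalently, $\LI'\Omega$ is dense in $\LT$.

Choose representatives $u^\al=[u^\al_{ij}]_{i,j=1}^{n_\al}$, $\al\in\Irr$, of
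the classes of irreducible unitary co-representations. Put
$\A_\al:=\spn\{u^\al_{ij}\mid 1\leq i,j\leq n_\al\}$, and write
$\chi^\al:=\sum_iu^\al_{ii}$ for the \emph{character} of $\al$. We use the
following parts of Woronowicz's Peter--Weyl theory (see \cite{Wo,Wo2} or
\cite[Chapter 1]{NT}).
\begin{enumerate}
\item[(i)] The elements $u^\al_{ij}$ form a linear basis of a weak* dense unital
$*$-subalgebra $\A$ of $\LI$, and
$\Gamma(u^\al_{ij})=\sum_ku^\al_{ik}\ten u^\al_{kj}$.
\item[(ii)] The spaces $\A_\al\Omega$ are pairwise orthogonal.
\item[(iii)] $\A_\al^*=\A_{\overline{\al}}$, where $\al\mapsto\overline{\al}$ is
an involution of $\Irr$.
\item[(iv)] The characters span a unital $*$-subalgebra of $\A$.
\end{enumerate}

Given $\al$, take a basis $(a_k)$ of $\A_\al$ for which $(a_k\Omega)$ is
orthonormal. The \emph{Fourier component} of $x\in\LI$ at $\al$ is
$$P_\al(x):=\sum_k\vphi(a_k^*x)a_k\in\A_\al.$$
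Then $P_\al(x)\Omega$ is the orthogonal projection of $x\Omega$ onto
$\A_\al\Omega$. By (i) and (ii), $P_\al$ is the identity on $\A_\al$ and vanishes
on $\A_\be$ for $\be\neq\al$, and
\begin{equation}\label{e:series}
x\Omega=\sum_{\al\in\Irr}P_\al(x)\Omega,\qquad x\in\LI,
\end{equation}
in the sense that the net of finite partial sums converges in $\LT$.

The finite rank map $P_\al$ is weak* continuous. So is the map $P_\al\ten P_\al$
on $\LI\oten\LI$, which is given by the same formula with $\vphi\ten\vphi$ and
$(a_k\ten a_l)$ in place of $\vphi$ and $(a_k)$, and which commutes with
$\Sigma$. For all $x\in\LI$ we have
\begin{equation}\label{e:P}
P_\al(x)^*=P_{\overline{\al}}(x^*)\qquad\text{and}\qquad
\Gamma(P_\al(x))=(P_\al\ten P_\al)\Gamma(x).
\end{equation}
Indeed, for $x=u^\be_{ij}$ these identities follow from (iii) and (i),
respectively, and each side is weak* continuous in $x$.

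\section{Central subalgebras}

The first lemma is \cite[Proposition 5.11]{Wo} applied to a single Fourier
component. We include the usual comparison of coefficients.

\begin{lem}\label{l:components}
If $x\in Z\LI$, then $P_\al(x)\in\C\chi^\al$ for every $\al\in\Irr$.
\end{lem}

\begin{proof}
Write $P_\al(x)=\sum_{i,j}c_{ij}u^\al_{ij}$. Since $P_\al\ten P_\al$ commutes
with $\Sigma$, equation \eqref{e:P} shows that $P_\al(x)\in Z\LI$, that is,
$$\sum_{i,j,k}c_{ij}\,u^\al_{ik}\ten u^\al_{kj}
=\sum_{i,j,k}c_{ij}\,u^\al_{kj}\ten u^\al_{ik}.$$
The coefficient of $u^\al_{r1}\ten u^\al_{1s}$ is $c_{rs}$ on the left and
$\delta_{rs}c_{11}$ on the right. Hence $P_\al(x)=c_{11}\chi^\al$.
\end{proof}

The second lemma recovers an element from its Fourier components, with no bound
on the norms of the partial sums. The passage to the limit in its proof is a
classical device for showing that an operator is affiliated with a von Neumann
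algebra (compare \cite[Proposition 2.5.9]{BR}). What we add is that, by
\eqref{e:P}, it applies to every Fourier series on $\G$.

\begin{lem}\label{l:bicommutant}
Every $x\in\LI$ belongs to $\{P_\al(x)\mid\al\in\Irr\}''$.
\end{lem}

\begin{proof}
For finite $F\subseteq\Irr$ put $s_F:=\sum_{\al\in F}P_\al(x)$. By \eqref{e:P},
$s_F^*=\sum_{\al\in F}P_{\overline{\al}}(x^*)$, so \eqref{e:series} gives both
$s_F\Omega\to x\Omega$ and $s_F^*\Omega\to x^*\Omega$. Applying elements of
$\LI'$ to these two limits, we get
$$s_F\xi\to x\xi\qquad\text{and}\qquad s_F^*\xi\to x^*\xi,
\qquad\xi\in\LI'\Omega.$$
Suppose that $T\in\BLT$ commutes with every $P_\al(x)$, and hence with every
$s_F$. For $\xi,\eta\in\LI'\Omega$,
$$\la Tx\xi,\eta\ra=\lim_F\la Ts_F\xi,\eta\ra=\lim_F\la T\xi,s_F^*\eta\ra
=\la T\xi,x^*\eta\ra=\la xT\xi,\eta\ra.$$
As $\LI'\Omega$ is dense, $Tx=xT$.
\end{proof}

Together the lemmas yield \cite[Theorem 3.7]{AC}.

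\begin{thrm}\label{t:main}
For every compact quantum group $\G$,
$$Z\LI=\{\chi^\al\mid\al\in\Irr\}''
=\overline{\spn}^{\,w^*}\{\chi^\al\mid\al\in\Irr\}.$$
\end{thrm}

\begin{proof}
The first set is contained in the second by Lemmas \ref{l:components} and
\ref{l:bicommutant}. The second equals the third by (iv) and the bicommutant
theorem. The third is contained in the first because $Z\LI$ is a weak* closed
subspace and $\Gamma(\chi^\al)=\sum_{i,k}u^\al_{ik}\ten u^\al_{ki}$ is invariant
under $\Sigma$.
\end{proof}

\begin{remark}
The argument does not address density in norm. For the reduced $C^*$-algebra of
a general $\G$, norm density was asserted in the published version of \cite{AC}
and withdrawn in the corrected version. For the universal $C^*$-algebra, a
counterexample is presented in a recent preprint of Han \cite{H}.
\end{remark}

We turn to the companion results of \cite{AC}, starting with $\LT$. Let $\sigma$
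be the flip on $\LT\ten\LT$, and let $I:\LT\to\LT\ten\LT$ be the isometry
$x\Omega\mapsto\Gamma(x)(\Omega\ten\Omega)$. By their definitions, the left and
right fundamental unitaries $W$ and $V$ satisfy
\begin{equation}\label{e:I}
W^*(\Omega\ten\xi)=I\xi=V(\xi\ten\Omega),\qquad\xi\in\LT.
\end{equation}
The \emph{conjugation representation} of the predual $\LO$ of $\LI$ is
$\be_2(f):=(f\ten\id)(W\sigma V\sigma)$. As for any representation arising from
a unitary co-representation, $\be_2(\vphi)$ is the orthogonal projection onto
the space of fixed vectors, which is denoted by $Z\LT$. The next statement is
\cite[Proposition 3.4]{AC}.

\begin{prop}\label{p:L2}
For every compact quantum group $\G$,
$$Z\LT=\overline{\spn}\{\chi^\al\Omega\mid\al\in\Irr\}.$$
\end{prop}

\begin{proof}
As in \cite{AC}, equation \eqref{e:I} gives
$\la\be_2(\vphi)\xi,\xi\ra=\la\sigma I\xi,I\xi\ra$. Thus $\xi\in Z\LT$ if and
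only if $\sigma I\xi=I\xi$. In particular, for $x\in\LI$ we have
$x\Omega\in Z\LT$ if and only if $x\in Z\LI$, since $\Omega\ten\Omega$ is
separating. Hence every $\chi^\al\Omega$ is fixed.

Conversely, let $\xi\in Z\LT$, and let $p_\al$ be the orthogonal projection onto
$\A_\al\Omega$. By \eqref{e:P}, $Ip_\al=(p_\al\ten p_\al)I$, so
$p_\al\xi\in Z\LT$. Therefore $p_\al\xi=a\Omega$ with $a\in\A_\al\cap Z\LI$, and
$a\in\C\chi^\al$ by Lemma \ref{l:components}. It remains to note that
$\xi=\sum_\al p_\al\xi$.
\end{proof}

Finally, equip $\LO$ with the product $f\star g:=(f\ten g)\circ\Gamma$, and write
$\Z(\LO)$ for its center. We regard $\LT$ as a subspace of $\LO$ through the
injective contraction $x\Omega\mapsto x\cdot\vphi:=\vphi(\,\cdot\,x)$; the space
$\A\cdot\vphi$ is dense in $\LO$. When $\G$ is a \emph{compact Kac algebra},
that is, when $\vphi$ is a trace, the orthogonality relations read
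$$\vphi((u^\be_{kl})^*u^\al_{ij})
=n_\al^{-1}\delta_{\al\be}\delta_{ik}\delta_{jl}.$$
In this case \cite[Theorem 3.8 and Corollary 3.9]{AC} follow by passing to the
pre-adjoint of the conditional expectation onto the class functions. Such
averaging is well known for Kac algebras (see \cite{Wa} and \cite[\S7]{DKV}),
and we claim no novelty for it.

\begin{thrm}\label{t:Kac}
If $\G$ is a compact Kac algebra, then there is a completely contractive
projection $\be_1$ of $\LO$ onto $\Z(\LO)$ which agrees with $\be_2(\vphi)$ on
$\LT$ and is a $\Z(\LO)$-module map. Moreover,
$$\Z(\LO)=\overline{\spn}\{\chi^\al\cdot\vphi\mid\al\in\Irr\}.$$
\end{thrm}

\begin{proof}
Let $N:=\{\chi^\al\mid\al\in\Irr\}''$. Since $\vphi$ is a faithful normal tracial
state, there is a normal $\vphi$-preserving conditional expectation
$E:\LI\to N$, and $E(x)\Omega$ is the orthogonal projection of $x\Omega$ onto
$\overline{N\Omega}$ \cite[Proposition V.2.36]{T}. By Proposition \ref{p:L2},
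$E(x)\Omega=\be_2(\vphi)x\Omega$. The vectors $\chi^\be\Omega$ form an
orthonormal basis of $\overline{N\Omega}$, so
\begin{equation}\label{e:E}
E(u^\al_{ij})=\sum_{\be}\vphi((\chi^\be)^*u^\al_{ij})\chi^\be
=\frac{\delta_{ij}}{n_\al}\chi^\al.
\end{equation}
Define $\be_1(f):=f\circ E$, a completely contractive projection on $\LO$. From
$\vphi(E(y)x)=\vphi(E(y)E(x))=\vphi(yE(x))$ we get
$\be_1(x\cdot\vphi)=E(x)\cdot\vphi$. Thus $\be_1$ extends $\be_2(\vphi)$, and by
\eqref{e:E} and the density of $\A\cdot\vphi$ its range is
$\overline{\spn}\{\chi^\al\cdot\vphi\mid\al\in\Irr\}$.

By (i), the maps $\pi_\al:\LO\to M_{n_\al}(\C)$,
$\pi_\al(f):=[f(u^\al_{ij})]$, are surjective homomorphisms which together
separate points. Hence $f$ is central exactly when every $\pi_\al(f)$ is scalar.
Equation \eqref{e:E} says that
$$\pi_\al(\be_1(f))=n_\al^{-1}\,\tr(\pi_\al(f))\,1,\qquad f\in\LO.$$
It follows that $\be_1(f)=f$ exactly when $f$ is central. It also follows that,
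for central $f$ and any $g\in\LO$, the elements $\be_1(f\star g)$ and
$f\star\be_1(g)$ have the same image under every $\pi_\al$, and so are equal.
\end{proof}

\begin{thebibliography}{11}

\bibitem{AC} M. Alaghmandan and J. Crann,
\emph{Character density in central subalgebras of compact quantum groups}.
Canad. Math. Bull. \textbf{60} (2017), no.~3, 449--461. Corrected version:
arXiv:1603.06464. Statement numbers refer to the corrected version.

\bibitem{BR} O. Bratteli and D.~W. Robinson,
\emph{Operator Algebras and Quantum Statistical Mechanics 1}.
Second edition, Springer--Verlag, New York, 1987.

\bibitem{DKV} M. Daws, J. Krajczok and C. Voigt,
\emph{Averaging multipliers on locally compact quantum groups}.
arXiv:2312.13626.

\bibitem{H} Z. Han,
\emph{A counterexample to universal character density for compact quantum
groups}. Preprint, 2026, arXiv:2608.22203.

\bibitem{KW} J. Krajczok and M. Wasilewski,
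\emph{On the von Neumann algebra of class functions on a compact quantum group}.
arXiv:2103.06216.

\bibitem{L} F. Lemeux,
\emph{Haagerup approximation property for quantum reflection groups}.
Proc. Amer. Math. Soc. \textbf{143} (2015), no.~5, 2017--2031.

\bibitem{NT} S. Neshveyev and L. Tuset,
\emph{Compact Quantum Groups and Their Representation Categories}.
Cours Sp\'ecialis\'es 20, Soci\'et\'e Math\'ematique de France, Paris, 2013.

\bibitem{T} M. Takesaki,
\emph{Theory of Operator Algebras I}.
Springer--Verlag, New York, 1979.

\bibitem{Wa} Simeng Wang,
\emph{Lacunary Fourier series for compact quantum groups}.
Comm. Math. Phys. \textbf{349} (2017), 895--945.

\bibitem{Wo} S.~L. Woronowicz,
\emph{Compact matrix pseudogroups}.
Comm. Math. Phys. \textbf{111} (1987), no.~4, 613--665.

\bibitem{Wo2} S.~L. Woronowicz,
\emph{Compact quantum groups}.
Sym\'etries quantiques (Les Houches, 1995), 845--884, North-Holland, Amsterdam,
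1998.

\end{thebibliography}

\end{document}
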